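\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,top=3.4cm,bottom=3.4cm,hmarginratio=1:1]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\herm}{{\mathsf{H}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\disp}{\sigma_{\mathrm{disp}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
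\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Fredholm domain and essential spectrum of rotating waves]
{The Fredholm Domain and the Essential Spectrum of Localized Rotating Waves in Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linearization
\[
 \L v=A\triangle v+\langle Sx,\nabla v\rangle+Df(v_\star(x))v,\qquad x\in\R^d,\ d\geqslant2,
\]
of a reaction-diffusion system at a rotating wave whose profile $v_\star$ has a limit at infinity.
We assume only that $f$ is of class $C^1$ and that the eigenvalues of $A$ have positive real parts.
Let $\Sigma$ be the closure of the dispersion set. For every $1\leqslant p\leqslant\infty$ we prove that
$\lambda I-\L$ is Fredholm of index $0$ in $L^p$ if $\lambda\notin\Sigma$, and not semi-Fredholm if
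$\lambda\in\Sigma$. This answers two questions of Beyn and Otten. The spectrum is independent of $p$,
and we find the optimal exponential decay rate of the eigenfunctions. We then decide whether the spectrum
outside $\Sigma$ must be discrete. It need not be: in every dimension $d\geqslant2$ there is a rotating
wave, with a $C^\infty$ nonlinearity and a stable asymptotic state, whose eigenvalues fill an open set.
For spinning solitons of Ginzburg-Landau equations, on the other hand, the essential spectrum is
exactly $\Sigma$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This paper deals with reaction-diffusion systems
\begin{equation}\label{eq:rd}
 u_t=A\triangle u+f(u),\qquad u(x,t)\in\R^m,\quad x\in\R^d,\quad d\geqslant2,
\end{equation}
and with their rotating waves $u_\star(x,t)=v_\star(e^{-tS}x)$, where $S\in\R^{d,d}$ is skew-symmetric.
Seen from a frame that rotates with the wave, the profile $v_\star$ is an equilibrium:
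\begin{equation}\label{eq:wave}
 \L_0v_\star+f(v_\star)=0,\qquad \L_0v:=A\triangle v+\langle Sx,\nabla v\rangle .
\end{equation}
Here $\langle Sx,\nabla v\rangle=\sum_{i,j}S_{ij}x_j\partial_iv$. The wave is \emph{localized} if
$v_\star(x)$ tends to a constant $v_\infty$ as $|x|\to\infty$. Its stability is governed by the
Ornstein-Uhlenbeck operator
\begin{equation}\label{eq:L}
 \L v:=\L_0v+Df(v_\star(x))v .
\end{equation}

Beyn and Otten \cite{BO16} (see \cite{BO18} for the revised version) studied $\L$ in $L^p$, $1<p<\infty$.
They assume that $A$ is $L^p$-dissipative and that $A$ and $Df(v_\infty)$ are simultaneously
diagonalizable. Their main theorem \cite[Thm.~2.8]{BO16} states that $\lambda I-\L$ is Fredholm of index
$0$ in the half-plane to the right of the spectrum of $Df(v_\infty)$. They also prove that an explicit
\emph{dispersion set} lies in the essential spectrum \cite[Thm.~2.7]{BO16}. For the Ginzburg-Landau
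equation this set is a lattice of crossing half-lines. It cuts the rest of the plane into a row of
triangles and infinitely many rhombi. In \cite[Sec.~6]{BO16} the index is conjectured to be $0$ in the
triangles, and its value in the rhombi is posed as an open problem. The computations there suggest that the
essential spectrum equals the dispersion set for spinning solitons, while the authors suspect that it
may be larger in general.

Our aim is to settle these points. In Sections \ref{sec:3} and \ref{sec:4} we determine the full
Fredholm domain and the index, without either of the two structural assumptions. This leaves the
possibility that a whole component of the Fredholm domain consists of eigenvalues. Section \ref{sec:5}
excludes it in several cases. Section \ref{sec:6}, the most delicate part of the paper, shows that it
does occur, even under all assumptions of \cite{BO16}. Section \ref{sec:7} treats spinning solitons.

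\section{Assumptions and main results}\label{sec:2}

\subsection{Assumptions}

\begin{assumption}
We use the following conditions.
\begin{enumerate}
\item[(H1)] All eigenvalues of $A$ have positive real part.
\item[(H2)] $S\neq0$ is real and skew-symmetric, with nonzero eigenvalues $\pm i\sigma_1,\dots,\pm i\sigma_k$.
\item[(H3)] $f\in C^1(\R^m,\R^m)$, $f(v_\infty)=0$, and $v_\star\in C^2(\R^d,\R^m)$ solves \eqref{eq:wave}.
\item[(H4)] $v_\star(x)\to v_\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{assumption}

Put $B=Df(v_\infty)$. Let $G$ be the closure in $\R$ of $\{\sum_l n_l\sigma_l:n\in\Z^k\}$. If the
$\sigma_l$ are commensurable, as they always are for $d=2,3$, then $G=\omega\Z$ for some $\omega>0$,
and $e^{(2\pi/\omega)S}=I$. Otherwise $G=\R$. The \emph{dispersion relation} is
\begin{equation}\label{eq:disp}
 \det\big((\lambda+i\tau)I+\eta^2A-B\big)=0 .
\end{equation}
The dispersion set $\disp(\L)$ of \cite{BO16} consists of the $\lambda$ that solve \eqref{eq:disp} with
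$\eta\in\R$ and $\tau=\sum_l n_l\sigma_l$. We define
\begin{align*}
 \Sigma&:=\{\lambda\in\C:\ \eqref{eq:disp}\text{ holds for some }\eta\in\R,\ \tau\in G\},
 \qquad s_\infty:=\max\Re\Sigma,\\
 \mu_*(\lambda)&:=\inf\{|\Im\eta|:\ \eta\in\C,\ \eqref{eq:disp}\text{ holds for some }\tau\in G\}.
\end{align*}
We shall see that $\Sigma=\overline{\disp(\L)}$ and that $\mu_*(\lambda)>0$ for $\lambda\notin\Sigma$.
If $A$ and $B$ commute, then $\Sigma$ is a union of half-lines and $s_\infty=\max\Re\sigma(B)$.

For $1\leqslant p\leqslant\infty$ write $L^p=L^p(\R^d,\C^m)$, and let $p'$ be the conjugate exponent. The
operator $\L$ acts on the maximal domain
\[
 \D^p:=\{v\in L^p:\ \L_0v\in L^p\text{ in the sense of distributions}\},\qquad
 \|v\|_{\L_0}:=\|v\|_{L^p}+\|\L_0v\|_{L^p}.
\]
For $1<p<\infty$ this is the domain used in \cite{BO16}, see Remark \ref{rem:domain}. We pair functions by
$\langle\psi,v\rangle=\int\psi^\herm v\,dx$. The formal adjoint is
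$\L^*\psi=A^\herm\triangle\psi-\langle Sx,\nabla\psi\rangle+Df(v_\star)^\herm\psi$.
We follow the spectral terminology of \cite{BO16}.

\begin{definition}
The \emph{point spectrum} $\sigma_{\mathrm{pt}}(\L)$ is the set of eigenvalues that are isolated in
$\sigma(\L)$ and have finite algebraic multiplicity. The \emph{essential spectrum} is
$\ess(\L)=\sigma(\L)\setminus\sigma_{\mathrm{pt}}(\L)$. A connected component of $\C\setminus\Sigma$ is
called \emph{filled} if each of its points is an eigenvalue of $\L$.
\end{definition}

\subsection{Outline and main results}

The first result describes the Fredholm domain completely.

\begin{theorem}[Fredholm properties of the linearization]\label{thm:A}
Assume {\rm(H1)--(H4)} and let $1\leqslant p\leqslant\infty$.
\begin{enumerate}
\item[a)] (Fredholm domain). The operator $\lambda I-\L:\D^p\to L^p$ is Fredholm of index $0$ if
$\lambda\notin\Sigma$. It is not semi-Fredholm if $\lambda\in\Sigma$.
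\item[b)] (Fredholm alternative). Let $\lambda\notin\Sigma$. The kernels of the powers of $\lambda I-\L$
in $L^p$ and the kernel $\cN^*$ of $\bar\lambda I-\L^*$ in $L^{p'}$ are independent of $p$, and
$\dim\cN^*=\dim\cN(\lambda I-\L)$. The equation $(\lambda I-\L)v=g\in L^p$ is solvable in $\D^p$ if and
only if $\langle\psi,g\rangle=0$ for all $\psi\in\cN^*$. In that case there is a solution with
$\|v\|_{\L_0}+\|v\|_{W^{1,p}}\leqslant C\|g\|_{L^p}$.
\item[c)] (Exponential decay). Let $\lambda\notin\Sigma$, and let $v$ be an eigenfunction, a generalized
eigenfunction or an element of $\cN^*$. Then
\[
 |v(x)|+|\nabla v(x)|\leqslant C_\mu e^{-\mu|x|}\qquad\text{for every }\mu<\mu_*(\lambda).
\]
\end{enumerate}
In particular, $\sigma(\L)$ is independent of $p$.
\end{theorem}

The rate $\mu_*(\lambda)$ cannot be increased in general (Remark \ref{rem:rate}). In \cite{BO16} the
condition (H4) is replaced by smallness of $v_\star-v_\infty$ near infinity. Corollary \ref{cor:small}
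covers that setting as well. The idea behind Theorem \ref{thm:A} is to avoid the Laplace transform of the
far-field semigroup, which converges only in a half-plane. We integrate instead over one period of the
rotation. After one period the semigroup is a pure convolution, and its symbol can be inverted.

Next we turn to the essential spectrum.

\begin{theorem}[Essential spectrum]\label{thm:B}
Assume {\rm(H1)--(H4)}. In every $L^p$, $1\leqslant p\leqslant\infty$, the set $\ess(\L)$ is the union
of $\Sigma$ and the filled components. The component that contains $\{\Re\lambda>s_\infty\}$ is never
filled. Moreover:
\begin{enumerate}
\item[a)] If $G=\R$, then $\ess(\L)=\Sigma=\{\Re\lambda\leqslant s_\infty\}$.
\item[b)] If $AB=BA$ and $\sigma(A)\subset\R$, then $\ess(\L)=\Sigma$.
\item[c)] For all $s\in\C$ outside a countable set, the operator $\L_0+B+s(Df(v_\star)-B)$ has essential
spectrum $\Sigma$.
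\end{enumerate}
\end{theorem}

One would like to have $\ess(\L)=\Sigma$ without further conditions. This is false, even if the
eigenvalues of $A$ in b) are moved off the real axis by an arbitrarily small amount.

\begin{theorem}[A rotating wave with an open set of eigenvalues]\label{thm:C}
Let $d\geqslant2$, let $S$ satisfy {\rm(H2)} with $G\neq\R$, and let $0<\theta<\pi/6$. There exist $m$,
a matrix $A\in\R^{m,m}$, a map $f\in C^\infty(\R^m,\R^m)$ with $f(0)=0$, and a smooth, exponentially
decaying solution $v_\star$ of \eqref{eq:wave} with $\langle Sx,\nabla v_\star\rangle\not\equiv0$, such
that the following holds.
\begin{enumerate}
\item[a)] $A$ is orthogonal and its eigenvalues have arguments in $[-3\theta,3\theta]$. The matrix
$B=Df(0)$ is normal, commutes with $A$, and satisfies $\Re(w^\herm Bw)\leqslant-|w|^2$ for $w\in\C^m$.
\item[b)] $\Sigma$ has measure zero, but there is a nonempty open set all of whose points are eigenvalues
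of $\L$ in every $L^p$. Hence $\ess(\L)\neq\Sigma$.
\end{enumerate}
\end{theorem}

The first antieigenvalue of $A$ and of $A^\herm$ is here at least $\cos3\theta$. So for given
$1<p<\infty$ and small $\theta$, the example satisfies all of the conditions (A1)--(A11) of \cite{BO16}.
Filled components are absent, however, in the application that motivated \cite{BO16}.

\begin{theorem}[Spinning solitons]\label{thm:D}
Consider $u_t=\alpha\triangle u+g(|u|^2)u$ as a real system with $m=2$, where $\Re\alpha>0$ and
$g\in C^1(\R,\C)$. Let $v_\star\not\equiv0$ satisfy {\rm(H2)--(H4)} with $v_\infty=0$, and suppose that
for some $\vartheta\in\R$
\begin{equation}\label{eq:spin}
 v_\star(e^{tS}x)=e^{i\vartheta t}v_\star(x),\qquad t\in\R,\ x\in\R^d .
\end{equation}
Then $\ess(\L)=\Sigma$ in every $L^p$, $1\leqslant p\leqslant\infty$.
\end{theorem}

We close this section with related work. Planar localized waves were treated in an $L^2$ setting by Beyn
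and Lorenz \cite{BL08}, and spatial decay in all dimensions by Beyn and Otten \cite{BO16a}. The splitting
of the potential into a small and a compactly supported part in Section \ref{sec:4} is taken from
\cite{BO16}, and Lemma \ref{lem:weyl} is a variant of the cut-off argument used there. Theorem
\ref{thm:B}a) is remarked in \cite[Sec.~3]{BO16} under the assumptions of that paper. Spectra of scalar
Ornstein-Uhlenbeck operators were computed by Metafune \cite{Me01}. Equidistant half-lines also form the
essential spectrum of the Stokes operator with rotation \cite{FN07}. For spiral waves, which are not
localized, Sandstede and Scheel \cite{SS23} determined the Fredholm indices, and these can be nonzero.
Passing to a period map is standard in Floquet theory \cite{Ku93}. For matrix operators from the nonlinear
Schr\"odinger equation the usual notions of essential spectrum coincide \cite{HL07}. For abstract
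operators, the bilateral shift is the classical example in which a compact perturbation fills a hole of the
spectrum \cite[Ch.~IV]{Ka76}. We know of no earlier example for localized waves of \eqref{eq:rd}.

\section{The far-field operator and the dispersion relation}\label{sec:3}

In Sections \ref{sec:3} and \ref{sec:4} we assume (H1), (H2) and allow $A$ and $B$ to be complex. We set
\[
 \L_\infty:=\L_0+B,\qquad \L_Q:=\L_\infty+Q(x),\qquad Q\in L^\infty(\R^d,\C^{m,m}).
\]
The formal adjoint $\L_Q^*$ has the same form, with data $(A^\herm,-S,B^\herm,Q^\herm)$. The dispersion
relation of the adjoint at $\bar\lambda$ is the complex conjugate of \eqref{eq:disp}. Thus every result
about $\lambda I-\L_Q$ applies to $\bar\lambda I-\L_Q^*$, with the same value of $\mu_*$.

\subsection{The symbol}

By (H1) there is an inner product on $\C^m$ for which $A$ is strictly accretive. For $\xi,y\in\R^d$ put
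$z=|\xi|^2-|y|^2+2i\,\xi\cdot y$, the complex square of $\xi+iy$. Accretivity and Young's inequality give
\begin{equation}\label{eq:symbol}
 \big|e^{t(B-zA)}\big|\leqslant C\exp\big(t(C-c|\xi|^2+C|y|^2)\big),\qquad t\geqslant0,
\end{equation}
with $c,C>0$. Every such $z$ equals $\eta^2$ for some $\eta$ with $|\Im\eta|\leqslant|y|$, because
$2(\Im\eta)^2=|z|-\Re z\leqslant2|y|^2$.

Taking $\xi$ and $y$ parallel, we see that $\Re\sigma(B-\eta^2A)\to-\infty$ as $|\Re\eta|\to\infty$,
uniformly for bounded $\Im\eta$. So if $\lambda$ and $\Im\eta$ are bounded in \eqref{eq:disp}, then so
are $\eta$ and $\tau$. It follows that $\Sigma$ is closed, hence equal to $\overline{\disp(\L)}$, and that
$\mu_*(\lambda)>0$ for $\lambda\notin\Sigma$. The eigenvalues of $B-\eta^2A$, $\eta\geqslant0$, can be
arranged in $m$ continuous curves with real parts tending to $-\infty$. Therefore $\Sigma$ has no
isolated points, and $\Sigma=\{\Re\lambda\leqslant s_\infty\}$ if $G=\R$.

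\subsection{The resolvent}

For $\nu\in\R$ let $L^p_\nu$ be the space with norm $\|e^{\nu|x|}v\|_{L^p}$. Let $W^{1,p}_\nu$ and
$\D^p_\nu$ consist of those $v\in L^p_\nu$ for which $\nabla v$, respectively $\L_0v$, lies in $L^p_\nu$.
Rotations are isometries of $L^p_\nu$. Convolution with a kernel $H$ has norm at most
$\int e^{|\nu||x|}|H(x)|\,dx$ on this space.

\begin{lemma}[Resolvent of $\L_\infty$]\label{lem:res}
Let $\lambda\notin\Sigma$ and $0<\mu<\mu_*(\lambda)$. For all $1\leqslant p\leqslant\infty$ and
$|\nu|\leqslant\mu$, the map $\lambda I-\L_\infty:\D^p_\nu\to L^p_\nu$ is bijective. Its inverse
$R(\lambda)$ is given by a formula that does not depend on $p$ or $\nu$, and
\[
 \|R(\lambda)g\|_{W^{1,p}_\nu}\leqslant C_0\|g\|_{L^p_\nu},\qquad
 C_0\text{ independent of }p,\nu .
\]
We choose $C_0$ so that it also serves for $R^*(\lambda):=(\bar\lambda I-\L^*_\infty)^{-1}$. One has
$\langle\psi,R(\lambda)g\rangle=\langle R^*(\lambda)\psi,g\rangle$ for $g\in L^p$, $\psi\in L^{p'}$.
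Given $\gamma>0$, a single pair $(\mu,C_0)$, depending only on $A,B,d,\gamma$, serves for all
$\Re\lambda\geqslant s_\infty+\gamma$.
\end{lemma}

\begin{proof}
\step{1. The semigroup.}
Let $H_t$ be the radial kernel with Fourier transform $e^{t(B-|\xi|^2A)}$. In the inversion formula we
shift $\xi$ to $\xi+i\varepsilon x/t$ with small $\varepsilon>0$. Then \eqref{eq:symbol} yields
\begin{equation}\label{eq:gauss}
 |H_t(x)|+t^{1/2}|\nabla H_t(x)|\leqslant Ct^{-d/2}e^{Ct-c|x|^2/t}.
\end{equation}
Define $[T(t)v](x)=(H_t*v)(e^{tS}x)$. Rotations commute with convolution by $H_t$, so $T$ is a semigroup.
Its adjoint $T^*$ is the semigroup built from the adjoint data. For $t_0>0$ put
\[
 M=e^{-\lambda t_0}T(t_0),\qquad J=\int_0^{t_0}e^{-\lambda t}T(t)\,dt .
\]
By \eqref{eq:gauss}, $J:L^p_\nu\to W^{1,p}_\nu$ is bounded, uniformly in $p$ and $|\nu|\leqslant\mu$.

If $\varphi\in C_c^\infty$, then $T^*(t)\varphi$ and its derivatives decay faster than every exponential,
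and $\partial_tT^*(t)\varphi=\L^*_\infty T^*(t)\varphi=T^*(t)\L_\infty^*\varphi$. By a cut-off argument,
functions with this decay may be used to test $\L_\infty v$ for $v\in\D^p_\nu$. Testing with $\varphi$ and
integrating in $t$ we obtain
\[
 J(\lambda I-\L_\infty)v=(I-M)v\quad(v\in\D^p_\nu),\qquad
 (\lambda I-\L_\infty)Jg=(I-M)g\quad(g\in L^p_\nu).
\]
So if $I-M$ is invertible on $L^p_\nu$, then $\lambda I-\L_\infty$ is bijective and
\begin{equation}\label{eq:R}
 R(\lambda)=J(I-M)^{-1}.
\end{equation}
To invert $I-M$, fix $\mu<\mu'<\mu_*(\lambda)$ and consider $E=e^{t_0(B-zA-\lambda I)}$ as a function of
$\xi+iy$ on the tube $|y|\leqslant\mu'$. On this tube $\sigma(B-zA)$ does not meet $\lambda+iG$.

\step{2. The case $G=\omega\Z$.}
Take $t_0=2\pi/\omega$. Then $e^{t_0S}=I$, and $M$ is the convolution with symbol $E$. The number $1$ is
not an eigenvalue of $E$ anywhere on the tube. Hence $E(I-E)^{-1}$ is holomorphic there, and it is
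$O(e^{-c|\xi|^2})$ by \eqref{eq:symbol}. Shifting to $y=\mu'x/|x|$ shows that its inverse Fourier
transform $H$ is $O(e^{-\mu'|x|})$. The operator $v\mapsto v+H*v$ is the inverse of $I-M$.

\step{3. The case $G=\R$.}
Take $t_0=1$. No eigenvalue of $E$ has modulus $1$ on the tube. The tube is connected and $E\to0$ as
$|\xi|\to\infty$, so the spectral radius of $E$ is bounded by a constant less than $1$. Using
\eqref{eq:symbol} for large $|\xi|$ and compactness for bounded $|\xi|$, we get
$|E^n|\leqslant Ce^{-\varepsilon n-c|\xi|^2}$ for $n\geqslant1$, with new constants $\varepsilon,c>0$.
Thus $M^n$ is a rotation composed with a convolution whose kernel is $O(e^{-\varepsilon n-\mu'|x|})$, and
the series $\sum M^n$ converges.

\step{4. The remaining assertions.}
The duality relation follows from \eqref{eq:R} and Fubini's theorem. Given $\gamma$, choose $\mu'>0$ so
small that $\Re\sigma(B-zA)\leqslant s_\infty+\gamma/2$ on the tube. Then step 3 applies to every $S$,
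with constants that are uniform in $\Re\lambda\geqslant s_\infty+\gamma$.
\end{proof}

\begin{remark}[The domain]\label{rem:domain}
The lemma shows that $\D^p$ embeds continuously into $W^{1,p}$. For $v\in\D^p$ it follows that
$\triangle v\in L^p_{\mathrm{loc}}$, and so $v\in W^{2,p}_{\mathrm{loc}}$ if $1<p<\infty$. Thus $\D^p$
is the space $\D^p_{\mathrm{loc}}(\L_0)$ of \cite{BO16}.
\end{remark}

\subsection{Singular sequences}

We write $q_\infty:=\lim_{R\to\infty}\operatorname{ess\,sup}_{|x|\geqslant R}|Q(x)|$.

\begin{lemma}\label{lem:weyl}
If $q_\infty=0$ and $\lambda\in\Sigma$, then $\lambda I-\L_Q:\D^p\to L^p$ is not semi-Fredholm.
\end{lemma}

\begin{proof}
The semi-Fredholm operators form an open set. So we may assume \eqref{eq:disp} with $\eta\in\R$ and
$\tau=\sum n_l\sigma_l$. Let $w\neq0$ be a null vector of the matrix in \eqref{eq:disp}. Eigenvectors of
$S^\top$ provide linear forms $h_l\neq0$ with $\langle Sx,\nabla h_l\rangle=i\sigma_lh_l$. A suitable
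product of the functions $h_l/|x|$ and $\bar h_l/|x|$ is a function $Y\not\equiv0$, homogeneous of degree
$0$, with $\langle Sx,\nabla Y\rangle=-i\tau Y$. Take $0\neq\chi\in C_c^\infty((1,2))$ and set
\[
 v_R(x)=\chi(|x|/R)\,e^{i\eta|x|}\,Y(x)\,w .
\]
Then $\langle Sx,\nabla v_R\rangle=-i\tau v_R$ and $\triangle v_R=-\eta^2v_R+O(R^{-1})$ on
$R\leqslant|x|\leqslant2R$. Since $\|v_R\|_{L^p}=cR^{d/p}$, we get
$\|(\lambda I-\L_Q)v_R\|_{L^p}=o(\|v_R\|_{L^p})$. For $R=2^j$ the supports are disjoint, so the
normalized sequence has no convergent subsequence. This excludes a closed range together with a
finite-dimensional kernel.

The same construction for $\bar\lambda I-\L_Q^*$ gives test functions $\psi_j$ with disjoint supports and
$\|\psi_j\|_{L^{p'}}=1$, such that $|\langle\psi_j,(\lambda I-\L_Q)v\rangle|\leqslant o(1)\|v\|_{L^p}$
on $\D^p$. They form a singular sequence for the Banach space adjoint. This excludes a closed range of
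finite codimension.
\end{proof}

\section{Fredholm theory in $L^p$ and exponential decay}\label{sec:4}

\begin{theorem}[Fredholm properties of $\L_Q$]\label{thm:LQ}
Let $\lambda,\mu,C_0$ be as in Lemma \ref{lem:res}, let $q_\infty C_0<1$, and let
$1\leqslant p\leqslant\infty$.
\begin{enumerate}
\item[a)] $\lambda I-\L_Q:\D^p\to L^p$ is Fredholm of index $0$.
\item[b)] If $v\in L^p_{-\mu}$ and $(\lambda I-\L_Q)v=g\in L^1_\mu\cap L^\infty_\mu$, then
$v\in W^{1,r}_\mu$ for all $1\leqslant r\leqslant\infty$.
\item[c)] The statements of Theorem \ref{thm:A}b) hold for $\L_Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Write $Q=Q_{\mathrm s}+Q_{\mathrm c}$, where $Q_{\mathrm c}$ has compact support and
$C_0\|Q_{\mathrm s}\|_{L^\infty}<1$. For all $p$ and $|\nu|\leqslant\mu$, the operator
$\lambda I-\L_{Q_{\mathrm s}}$ has the bounded inverse
\[
 R_{\mathrm s}=R(\lambda)\sum_{n\geqslant0}(Q_{\mathrm s}R(\lambda))^n:\ L^p_\nu\to W^{1,p}_\nu .
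\]
We have $\lambda I-\L_Q=(I-Q_{\mathrm c}R_{\mathrm s})(\lambda I-\L_{Q_{\mathrm s}})$. The operator
$Q_{\mathrm c}R_{\mathrm s}$ is compact on $L^p$ by Rellich's theorem, or by the Arzel\`a-Ascoli theorem
if $p=\infty$.

b) Uniqueness in $\D^p_{-\mu}$ gives $v=R_{\mathrm s}(Q_{\mathrm c}v+g)$. If $v\in L^r_{\mathrm{loc}}$,
then $Q_{\mathrm c}v+g\in L^r_\mu$, so $v\in W^{1,r}_\mu$. By Sobolev's embedding,
$v\in L^{\tilde r}_{\mathrm{loc}}$ with $1/\tilde r=\max\{0,1/r-1/(2d)\}$. After finitely many steps $v$
is locally bounded, and then the argument applies to every $r$.

c) By b) and induction, the kernels of the powers of $\lambda I-\L_Q$ do not depend on $p$. The same
holds for $\cN^*$. The range of $\lambda I-\L_Q$ is that of $I-QR(\lambda)$. Hence $\psi\in L^{p'}$
annihilates it if and only if $\psi=R^*(\lambda)Q^\herm\psi$, that is, $\psi\in\cN^*$. For $p<\infty$
this gives the solvability condition, and $\dim\cN^*=\dim\cN(\lambda I-\L_Q)$ because the index is $0$.
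For $p=\infty$ the range is contained in the annihilator of $\cN^*$. Both have codimension $\dim\cN^*$,
so they coincide. The estimate follows from the open mapping theorem and Remark \ref{rem:domain}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:A})]
We have $\L=\L_Q$ with $Q=Df(v_\star)-B$, and $q_\infty=0$ by (H3), (H4). So Theorem \ref{thm:LQ} applies
to $\L$ and to $\L^*$, for every $\lambda\notin\Sigma$ and every $0<\mu<\mu_*(\lambda)$. Part c) is
Theorem \ref{thm:LQ}b) with $r=\infty$, used inductively for generalized eigenfunctions. The case
$\lambda\in\Sigma$ is Lemma \ref{lem:weyl}.
\end{proof}

The following consequence contains \cite[Thm.~2.8]{BO16}.

\begin{corollary}[Smallness instead of convergence]\label{cor:small}
Assume {\rm(H1)--(H3)} and $\limsup_{|x|\to\infty}|v_\star(x)-v_\infty|\leqslant K_1$.
\begin{enumerate}
\item[a)] Let $\lambda\notin\Sigma$. If $K_1>0$ is small, then for all $p$ the operator $\lambda I-\L$ is
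Fredholm of index $0$ and Theorem \ref{thm:A}b) holds. A single $K_1=K_1(A,f,v_\infty,d,\gamma)$ serves
for all $\Re\lambda\geqslant s_\infty+\gamma$.
\item[b)] Let $0\notin\Sigma$. If $K_1>0$ is small, then {\rm(H4)} holds, and
$|v_\star-v_\infty|+|\nabla v_\star|\leqslant C_\mu e^{-\mu|x|}$ for every $\mu<\mu_*(0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a), choose $K_1$ so that $C_0\sup_{|w|\leqslant K_1}|Df(v_\infty+w)-B|<1$. For b), the bounded
function $w=v_\star-v_\infty$ solves $\L_Qw=0$ with $Q=\int_0^1Df(v_\infty+sw)\,ds-B$. Theorem
\ref{thm:LQ}b) with $\lambda=0$ and $\mu=\mu_*(0)/2$ gives $w\to0$ if $K_1$ is small. Then $q_\infty=0$,
and the same theorem applies with any $\mu<\mu_*(0)$.
\end{proof}

\begin{remark}[The decay rate]\label{rem:rate}
Let $A$ and $B$ commute, with pairs of joint eigenvalues $(a_j,b_j)$. Then
\[
 \mu_*(\lambda)=\min_{j,\ \tau\in G}\Re\sqrt{(\lambda+i\tau-b_j)/a_j}.
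\]
If $\Re\lambda\geqslant s_\infty+\gamma$, minimizing over all real $\tau$ gives
$\mu_*(\lambda)\geqslant\min_j\sqrt{\gamma\Re a_j}/|a_j|$. This exceeds the rates obtained in \cite{BO16}
by at least the factor $p$.

No rate larger than $\mu_*$ is possible in general. Take $m=1$, $A=1$, $B=0$, and a radial, compactly
supported $Q\geqslant0$ for which $\triangle+Q$ has a ground state with eigenvalue $\lambda>0$. The
ground state is radial, so it is an eigenfunction of $\L_Q$. It behaves like
$|x|^{(1-d)/2}e^{-\sqrt\lambda|x|}$, and $\mu_*(\lambda)=\sqrt\lambda$.
\end{remark}

\section{Essential spectrum and filled components}\label{sec:5}

We use the analytic Fredholm theorem \cite[Sec.~XI.8]{GGK90}. Let $K(\lambda)$ be a holomorphic family of
compact operators on a connected open set. Then either $I-K(\lambda)$ is nowhere invertible, or it is
invertible outside a discrete set and its inverse is meromorphic with principal parts of finite rank.

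\begin{proof}[Proof (of Theorem \ref{thm:B})]
The set $\Sigma$ lies in $\sigma(\L)$ and has no isolated points, so $\Sigma\subseteq\ess(\L)$. Put
$Q=Df(v_\star)-B$. On $\C\setminus\Sigma$ we have
\[
 \lambda I-\L=(I-QR(\lambda))(\lambda I-\L_\infty).
\]
The operator $QR(\lambda)$ is holomorphic in $\lambda$. It is compact, being a norm limit of operators
$Q_{\mathrm c}R(\lambda)$ with compactly supported $Q_{\mathrm c}$. So each component is either filled or
meets $\sigma(\L)$ only in $\sigma_{\mathrm{pt}}(\L)$. By \eqref{eq:R}, $\|R(\lambda)\|_{L^p\to L^p}\to0$
as $\lambda\to+\infty$. Thus the component containing $\{\Re\lambda>s_\infty\}$ is not filled.

In case a) this is the only component. In case b), simultaneous triangularization shows that $\Sigma$ is
a union of half-lines of the form $b-[0,\infty)$. If $\lambda\notin\Sigma$, then $\lambda+[0,\infty)$
misses $\Sigma$, so again there is only one component. For c), choose a point $\lambda_n$ in each of the
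countably many components. The operator $I-sQR(\lambda_n)$ is invertible for all but countably many $s$.
\end{proof}

\section{A rotating wave with an open set of eigenvalues}\label{sec:6}

We first construct a radial potential whose eigenvalues fill an open set. It couples many scalar equations
in feedback loops, and $\lambda$ is an eigenvalue whenever the total gain of the loops equals $1$. A
duality argument shows that the total gain can be made identically $1$ on an open set. The potential
decays faster than every exponential, and this allows us to obtain it from a smooth nonlinearity.

Fix $0<\theta<\pi/6$. We use scalar operators $a_j\triangle+b_j$ of four \emph{types}:
\[
 a_1=e^{i\theta},\quad a_2=e^{-i\theta},\quad a_3=e^{3i\theta},\quad a_4=e^{-3i\theta},\qquad
 b_1=b_2=-1,\quad b_3=b_4=-2 .
\]
Put $\zeta_j(\lambda)=(\lambda-b_j)/a_j$ and $\Lambda_j=b_j-a_j[0,\infty)$. The half-lines
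$\Lambda_1,\Lambda_2$ bound the open cone $\mathcal C_1=\{|\arg(-1-\lambda)|<\theta\}$, and
$\Lambda_3,\Lambda_4$ bound the open cone $\mathcal C_3=\{|\arg(-2-\lambda)|<3\theta\}$. The set
\[
 \Omega:=\mathcal C_1\setminus\overline{\mathcal C_3}
\]
is open and bounded, and it contains the interval $(-2,-1)$.

\begin{theorem}[A radial system with an open set of eigenvalues]\label{thm:radial}
There are an integer $n_0$, diagonal matrices $A_1,B_1\in\C^{n_0,n_0}$ whose pairs of diagonal entries are
among the $(a_j,b_j)$, and a function $Q_1\in C^\infty(\R,\C^{n_0,n_0})$ with the following properties.
The function $Q_1(r)$ vanishes for $r\leqslant1$, and it decays faster than every exponential together
with all its derivatives. Every $\lambda\in\Omega$ is an eigenvalue of $A_1\triangle+B_1+Q_1(|x|)$ with a
radial eigenfunction in $L^1\cap L^\infty$.
\end{theorem}

\subsection{Radial solutions}

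Let $\kappa=d/2-1$. For radial $u$, the substitution $y=r^{(d-1)/2}u$ turns $\triangle u=\zeta u$ into
\begin{equation}\label{eq:ode}
 y''=\big(\zeta+(\kappa^2-\tfrac14)r^{-2}\big)y .
\end{equation}
We use standard properties of the modified Bessel functions \cite[Ch.~10]{DLMF}. Equation \eqref{eq:ode}
has the solutions
\[
 \phi(r,\zeta)=\sqrt r\,\zeta^{-\kappa/2}I_\kappa(\sqrt\zeta\,r),\qquad
 \psi(r,\zeta)=\sqrt r\,\zeta^{\kappa/2}K_\kappa(\sqrt\zeta\,r),\qquad \psi\phi'-\psi'\phi=1 .
\]
The function $\phi$ is entire in $\zeta$. The function $\psi$ is holomorphic for
$\zeta\notin(-\infty,0]$. For $r\geqslant1$ each of its $r$-derivatives is $O(e^{-r\Re\sqrt\zeta})$,
locally uniformly in $\zeta$. In the variable $y$, the resolvent $(\zeta-\triangle)^{-1}$ has the kernel
$\phi(\min\{r,s\})\,\psi(\max\{r,s\})$. The series for $K_\kappa$ gives
\begin{equation}\label{eq:h}
 \psi=\chi+h(\zeta)\phi,\qquad
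 h(\zeta)=\begin{cases}c_d\,\zeta^\kappa,&d\text{ odd},\\ c_d\,\zeta^\kappa\log\zeta,&d\text{ even},\end{cases}
\end{equation}
with principal branches and $c_d\neq0$. Here $\chi$ is a solution that is entire in $\zeta$, and
$\chi\phi'-\chi'\phi=1$. By Gronwall's lemma, $\phi$, $\chi$ and their first derivatives are $O(e^{Cr})$
for $r\geqslant1$, locally uniformly in $\zeta$. We write $\phi_j,\psi_j,\chi_j,h_j$ for these functions
evaluated at $\zeta=\zeta_j(\lambda)$.

The difference $\log\zeta_2-\log\zeta_1$ equals $2i\theta$ outside $\overline{\mathcal C_1}$ and
$2i\theta-2\pi i$ in $\mathcal C_1$. By \eqref{eq:h} there are a constant $c_1\neq0$ and a polynomial
$e_1(\lambda)$ such that
\begin{equation}\label{eq:rel1}
 h_2=c_1h_1+e_1\ \text{ in }\mathcal C_1,\qquad
 h_2\neq c_1h_1+e_1\ \text{ at every point outside }\overline{\mathcal C_1}.
\end{equation}
Indeed, increasing $\log\zeta_2$ by $2\pi i$ changes the sign of $h_2\neq0$ if $d$ is odd, and it adds
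$2\pi i\,c_d\zeta_2^\kappa\neq0$ if $d$ is even. In the same way there are $c_3\neq0$ and a polynomial
$e_3$ such that
\begin{equation}\label{eq:rel3}
 h_4=c_3h_3+e_3\ \text{ outside }\overline{\mathcal C_3},\qquad
 h_4\neq c_3h_3+e_3\ \text{ at every point of }\mathcal C_3 .
\end{equation}
Both equalities hold on $\Omega$.

To get rid of the branch points, we replace $h_1$ and $h_3$ by indeterminates $X$ and $Y$. Define
\[
 X_1=X,\quad X_2=c_1X+e_1,\quad X_3=Y,\quad X_4=c_3Y+e_3,\qquad y_j:=\chi_j+X_j\phi_j .
\]
Each $y_j$ solves \eqref{eq:ode} with $\zeta=\zeta_j(\lambda)$ and is entire in $\lambda$. Its values are
polynomials of degree at most one in $X$ or $Y$. For $\lambda\notin\Lambda_j$,
\begin{equation}\label{eq:ell}
 y_j=\psi_j+\ell_j\phi_j,\qquad \ell_j(\lambda):=X_j-h_j(\lambda).
\end{equation}
For $\lambda\in\Omega$, the substitution $X=h_1$, $Y=h_3$ turns every $y_j$ into $\psi_j$.

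Let $V_{a,b}$ be the space of polynomials of degree at most $a$ in $X$ and at most $b$ in $Y$. Put
$V=V_{3,3}$, and let $\cO$ be the Fr\'echet space of entire functions with values in $V$. By
\eqref{eq:rel1} and \eqref{eq:rel3}, $\ell_1,\ell_2$ have different roots outside
$\overline{\mathcal C_1}$, and $\ell_3,\ell_4$ have different roots in $\mathcal C_3$. A nonzero
polynomial of degree at most three cannot have two double roots. Counting dimensions, we find
\begin{equation}\label{eq:hermite}
 V=\ell_1^2V_{1,3}\oplus\ell_2^2V_{1,3}\quad(\lambda\notin\overline{\mathcal C_1}),\qquad
 V=\ell_3^2V_{3,1}\oplus\ell_4^2V_{3,1}\quad(\lambda\in\mathcal C_3).
\end{equation}
The point of the geometry is that these two regions cover a neighbourhood of $\lambda=\infty$.

\subsection{Loops and their gains}

Let $\mathcal P$ be the Fr\'echet space of tuples $g=(g_1,\dots,g_5)$ of smooth complex functions with
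$\operatorname{supp}g_l\subseteq[l,l+1]$. Let $\cY$ be the Fr\'echet space of all $q\in C^\infty(\R,\C)$
that are supported in $[6,\infty)$ and satisfy
\[
 \|q\|_n:=\max_{l\leqslant n}\ \sup_r e^{nr}|q^{(l)}(r)|<\infty\qquad\text{for all }n\geqslant0 .
\]
A \emph{loop} is a triple $(j,g,q)\in\{1,2,3,4\}\times\mathcal P\times\cY$. We put
$(t_1,t_2,t_3)=(3,3,3)$ if $j\in\{1,2\}$, and $(t_1,t_2,t_3)=(1,1,3)$ if $j\in\{3,4\}$. With all
integrals taken in $r$, let
\begin{equation}\label{eq:N}
 N_j(g):=\int g_1\phi_1\phi_{t_1}\cdot\int g_2\,y_{t_1}\phi_{t_2}\cdot\int g_3\,y_{t_2}\phi_{t_3}
 \cdot\int g_4\,y_{t_3}\phi_j\cdot\int g_5\,y_1\phi_j .
\end{equation}
This entire function takes values in $V_j$, where $V_1=V_2:=V_{1,3}$ and $V_3=V_4:=V_{3,1}$. The
\emph{gain} of the loop is
\[
 \Gamma(j,g,q):=N_j(g)\int q\,y_j^2\ \in\cO .
\]

\begin{lemma}[Sums of gains]\label{lem:gain}
Every element of $\cO$ is a finite sum of gains.
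\end{lemma}

We first show how the lemma yields the potential.

\begin{proof}[Proof (of Theorem \ref{thm:radial})]
Choose finitely many loops whose gains add up to the constant $1$. We introduce one unknown $u_0$ of type
$1$, common to all loops. For each loop $(j,g,q)$ we introduce five unknowns $u_1,\dots,u_5$ of types
$t_1,t_2,t_3,j,j$, subject to
\begin{equation}\label{eq:chain}
\begin{gathered}
 (\zeta_{t_1}-\triangle)u_1=g_1u_0,\qquad(\zeta_{t_2}-\triangle)u_2=g_2u_1,\qquad
 (\zeta_{t_3}-\triangle)u_3=g_3u_2,\\
 (\zeta_j-\triangle)u_4=g_4u_3,\qquad(\zeta_j-\triangle)u_5=qu_4 .
\end{gathered}
\end{equation}
The coefficients are evaluated at $r=|x|$. The system is closed by
\begin{equation}\label{eq:close}
 (\zeta_1-\triangle)u_0=\sum_{\text{loops}}g_5u_5 .
\end{equation}
Multiply each equation by the number $a_t$ of its type $t$. Since
$a_t(\zeta_t-\triangle)=\lambda-a_t\triangle-b_t$, the result is an eigenvalue problem of the required
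form.

Let $\lambda\in\Omega$. Then $\lambda$ lies on none of the $\Lambda_t$, so the operators
$(\zeta_t-\triangle)^{-1}$ are bounded on $L^1\cap L^\infty$. In the first equation of \eqref{eq:chain}
replace $u_0$ by $r^{-(d-1)/2}\phi_1$. Solve \eqref{eq:chain} successively, and then define $u_0$ by
\eqref{eq:close}. We use the kernel $\phi(\min)\psi(\max)$ and the order of the supports, and we omit the
factor $r^{-(d-1)/2}$. This gives:
\begin{itemize}
\item $u_1=\big(\int g_1\phi_1\phi_{t_1}\big)\psi_{t_1}$ for $r\geqslant2$.
\item For $l=2,3,4$ and $r\geqslant l+1$, the function $u_l$ is the $\psi$ of its type, multiplied by the
first $l$ factors in \eqref{eq:N}, with $\psi$ in place of $y$.
\item For $r\leqslant6$, the function $u_5$ is $\phi_j$, multiplied by these four factors and by
$\int q\psi_j^2$.
\end{itemize}
Hence, for $r\leqslant5$,
\[
 u_0=\phi_1\sum_{\text{loops}}\Gamma(j,g,q)(\lambda)\Big|_{X=h_1,\,Y=h_3}=\phi_1 .
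\]
So $u_0$ agrees with the function we inserted on the supports of all the $g_1$. We have found a nonzero
radial solution of \eqref{eq:chain}, \eqref{eq:close} in $L^1\cap L^\infty$.
\end{proof}

The proof of Lemma \ref{lem:gain} uses the surjectivity criterion for Fr\'echet spaces
\cite[26.1]{MV97}: a continuous linear map $T$ between Fr\'echet spaces is onto if preimages of
equicontinuous sets under the dual map $T'$ are equicontinuous.

\begin{proof}[Proof (of Lemma \ref{lem:gain})]
\step{1. Finitely many multipliers.}
Fix $\lambda$. Since $\phi_{t'}$ has isolated zeros, the functions $\chi_t\phi_{t'}$ and $\phi_t\phi_{t'}$
are linearly independent on every interval. So each of the last four factors in \eqref{eq:N} can be any
polynomial of degree at most one in its indeterminate, and the first factor can be any number. Therefore
the values $N_j(g)(\lambda)$, $g\in\mathcal P$, span the eight-dimensional space $V_j$.

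Choose eight elements of $\mathcal P$ for which the determinant of the $N_j(g)$ does not vanish at
$\lambda=0$. This determinant is entire, so it has at most countably many zeros. At each of these zeros the
determinant, as a function on $\mathcal P^8$, is a nonzero continuous polynomial. It is thus nonzero on an
open dense set. By Baire's theorem, some second $8$-tuple has nonzero determinant at all of these zeros.
We obtain functions $N_{j,1},\dots,N_{j,16}$ of the form \eqref{eq:N} whose values span $V_j$ at
\emph{every} $\lambda\in\C$. Define the continuous linear map
\[
 T:\cY^{64}\to\cO,\qquad Tq=\sum_{j=1}^4\sum_{i=1}^{16}N_{j,i}\int q_{j,i}\,y_j^2 .
\]

\step{2. The dual space.}
Every continuous linear functional on $\cO$ has the form
\[
 \langle F,H\rangle=\frac1{2\pi i}\oint F(\lambda)[H(\lambda)]\,d\lambda .
\]
Here $F$ is a unique $V'$-valued function that is holomorphic near $\infty$ with $F(\infty)=0$, and the
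integral runs over a large circle. Let $\rho(F)\geqslant0$ be the smallest number such that $F$ is
holomorphic for $|\lambda|>\rho(F)$. If $F\neq0$, then $F$ has a singular point $z_0$ with
$|z_0|=\rho(F)$. We shall exclude singular points by the following observation.
\begin{enumerate}
\item[(P)] Suppose that some $V$-valued functions $H_l$ are holomorphic near $z_0$, that their values at
$z_0$ span $V$, and that every $F[H_l]$ extends holomorphically to a neighbourhood of $z_0$. Then so does
$F$.
\end{enumerate}
This is Cramer's rule, applied to a basis chosen among the $H_l$.

\step{3. The gains span a dense subspace.}
Let $F$ annihilate all gains. A gain with $j=3$ has the form $\big(\int g_1\phi_1^2\big)H$, where
$H\in\cO$ depends on $g_2,\dots,g_5$ and $q$. Varying $g_1$, we get
$\langle F,\phi_1(r,\cdot)^2H\rangle=0$ for $1<r<2$. Now
$\phi_1^2=r^{2\kappa+1}\sum_{n\geqslant0}\gamma_n\zeta_1^nr^{2n}$ with all $\gamma_n>0$. Hence
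$\langle F,\zeta_1^nH\rangle=0$ for all $n\geqslant0$, which means that $F[H]$ extends to an entire
function. The functions $\chi_3^2$, $\chi_3\phi_3$, $\phi_3^2$ are linearly independent on $(6,\infty)$.
So, as in step 1, the values of the functions $H$ span $V$ at every point. By (P), $F$ has no singular
point, and $F=0$.

\step{4. Continuation of $F$.}
Put $\|T'F\|_n^*:=\sup\{|\langle F,Tq\rangle|:\ \|q_{j,i}\|_n\leqslant1\text{ for all }j,i\}$. We claim
that for each $n$ there is a number $\rho_n>0$ such that
\begin{equation}\label{eq:claim}
 \|T'F\|_n^*<\infty\quad\Longrightarrow\quad\rho(F)\leqslant\rho_n .
\end{equation}
The open sectors
\[
 \cS_1=\cS_2=\{|\arg(-z)|>\tfrac32\theta\},\qquad \cS_3=\cS_4=\{|\arg(-z)|<\tfrac52\theta\}
\]
cover $\C\setminus\{0\}$. As $z\to\infty$ in $\cS_j$, we have $\Re\sqrt{\zeta_j(z)}\to\infty$. Choose
$\rho_n$ so that every $z\in\cS_j$ with $|z|\geqslant\rho_n$ satisfies $2\Re\sqrt{\zeta_j(z)}>n$, lies
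outside $\overline{\mathcal C_1}$ if $j\in\{1,2\}$, and lies in $\mathcal C_3$ if $j\in\{3,4\}$.

Suppose that $\|T'F\|^*_n<\infty$ and $\rho(F)>\rho_n$, and let $z_0$ be a singular point with
$|z_0|=\rho(F)$. Fix any $j$ with $z_0\in\cS_j$ and any $N=N_{j,i}$. We show that $F[N\ell_j^2]$ extends
holomorphically to a neighbourhood of $z_0$.

Take $\beta\in C^\infty(\R)$ with $\beta=0$ for $r\leqslant6$ and $\beta=1$ for $r\geqslant7$. For
$z\in\cS_j$ with $|z|>\rho_n$ put
\[
 \eta_z(r)=\psi(r,\zeta_j(z)),\qquad q_z=2\beta\,(\eta_z^2)' .
\]
The smooth truncations of $q_z$ converge to $q_z$ in the norm $\|\cdot\|_n$, locally uniformly in $z$. So
$q_z$ belongs to the completion of $\cY$ in this norm and depends holomorphically on $z$. The functional
$q\mapsto\langle F,N\int qy_j^2\rangle$ extends continuously to this completion. Its value $\Phi(z)$ at
$q_z$ is therefore holomorphic on $\cS_j\cap\{|z|>\rho_n\}$, and in particular near $z_0$.

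We now compute $\Phi$. Let $W=\eta_zy_j'-\eta_z'y_j$, where $y_j=y_j(r,\lambda)$. From \eqref{eq:ode} we
get $W'=a_j^{-1}(\lambda-z)\eta_zy_j$. This yields the familiar identity for squares of solutions,
\[
 2(\eta_z^2)'y_j^2=\Big(\eta_z^2y_j^2-\frac{a_jW^2}{\lambda-z}\Big)' .
\]
Let $\lambda$ range over a fixed circle of radius greater than $\rho(F)$, and let $z\in\cS_j$ be so large
that $\eta_z^2$ dominates the growth of $y_j^2$. Then $\int q_zy_j^2$ converges uniformly in $\lambda$,
and an integration by parts gives
\[
 \int q_z\,y_j^2\,dr=K(\lambda,z):=\int_6^7\beta'\Big(\frac{a_jW^2}{\lambda-z}-\eta_z^2y_j^2\Big)dr .
\]
The function $K$ is holomorphic for all $\lambda\in\C$ and $z\notin\Lambda_j$ with $\lambda\neq z$. At
$\lambda=z$ we have $W\equiv\ell_j(z)$ by \eqref{eq:ell}. So $K(\cdot,z)$ has a simple pole at $z$ with
residue $a_j\ell_j(z)^2$. Define
\[
 \Phi_\rho(z)=\frac1{2\pi i}\oint_{|\lambda|=\rho}F(\lambda)[N(\lambda)K(\lambda,z)]\,d\lambda,
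 \qquad\rho>\rho(F),\quad|z|\neq\rho .
\]
We have just seen that $\Phi=\Phi_\rho$ for large $z\in\cS_j$. By the identity theorem this holds on all
of the connected set $\cS_j\cap\{|z|>\rho\}$. Now fix $\rho'>\rho(F)$. For $z\in\cS_j$ with
$\rho(F)<|z|<\rho'$, choose $\rho\in(\rho(F),|z|)$. The residue theorem gives
\[
 a_j\,F(z)[N(z)\ell_j(z)^2]=\Phi_{\rho'}(z)-\Phi_\rho(z)=\Phi_{\rho'}(z)-\Phi(z).
\]
The right-hand side is holomorphic near $z_0$, as required.

This argument applies to all $i$ and to both $j=1,2$, or to all $i$ and to both $j=3,4$. By step 1 and
\eqref{eq:hermite}, the corresponding values $N_{j,i}(z_0)\ell_j(z_0)^2$ span $V$. So (P) shows that $z_0$
is not singular. This contradiction proves \eqref{eq:claim}.

\step{5. Surjectivity.}
Write $|F|_\rho=\sup_{|\lambda|>\rho}|F(\lambda)|$. By \eqref{eq:claim}, the expression
$|F|_{3\rho_n}+\|T'F\|_n^*$ is a norm on $Z_n=\{F:\|T'F\|^*_n<\infty\}$. This norm is complete, since
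convergence in $|\cdot|_{3\rho_n}$ implies convergence of $\langle F,H\rangle$ for each $H\in\cO$. By
\eqref{eq:claim} and the closed graph theorem, $|\cdot|_{2\rho_n}$ is a continuous norm on $Z_n$.
Montel's theorem now shows that
\begin{equation}\label{eq:compact}
 \text{every bounded sequence in $Z_n$ has a subsequence that converges in }|\cdot|_{3\rho_n}.
\end{equation}
In particular, the unit ball of $\ker T'\subseteq Z_0$ is compact, so $\ker T'$ has finite dimension.

By step 3 there are gains $H_1,\dots,H_s$ such that no nonzero $F\in\ker T'$ annihilates all of them.
Define $\widetilde T(q,c)=Tq+\sum_lc_lH_l$ on $\cY^{64}\times\C^s$. Then $\widetilde T'$ is injective. We
claim that
\[
 |F|_{3\rho_n}\leqslant C_n\Big(\|T'F\|_n^*+\sum_l|\langle F,H_l\rangle|\Big),\qquad F\in Z_n .
\]
Otherwise there is a sequence with $|F_k|_{3\rho_n}=1$ along which the bracket tends to $0$. By
\eqref{eq:compact} a subsequence converges to some $F\neq0$ with $\widetilde T'F=0$, which is impossible.
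The estimate says that preimages of equicontinuous sets under $\widetilde T'$ are equicontinuous. Hence
$\widetilde T$ is onto. Every element of its range is a finite sum of gains.
\end{proof}

\subsection{The nonlinear system}

\begin{proof}[Proof (of Theorem \ref{thm:C})]
\step{1. A radial profile.}
Choose a smooth function $U$ on $[0,\infty)$ such that $U'<0$ for $r>0$, $U(r)=U(0)-r^2$ near $0$, and
$U(r)=r^{-\kappa}K_\kappa(r)$ for $r\geqslant1$. We regard $U$ as a radial function on $\R^d$. Then
$\triangle U=-2d$ near the origin and $\triangle U=U$ for $r\geqslant1$. So there is a function
$f_0\in C^\infty(\R)$ with
\[
 \triangle U+f_0(U)=0,\qquad f_0(s)=-s\quad\text{for }s\leqslant U(1).
\]
Differentiation gives $\triangle\nabla U+f_0'(U)\nabla U=0$. Since $\nabla U=U'(r)x/r$, the derivative of
the vector field $\nabla U$ in the direction $Sx$ is $S\nabla U$.

\step{2. The potential as a function of the profile.}
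Let $A_1,B_1,Q_1$ be as in Theorem \ref{thm:radial}. Define $P(U(r))=Q_1(r)$ for $r\geqslant1$, and
$P(s)=0$ for $s\notin(0,U(1)]$. For $0<s\leqslant U(1)$ we have
$P^{(l)}(U(r))=(U'(r)^{-1}\partial_r)^lQ_1(r)$. For $r\geqslant1$ all derivatives of $U$ are bounded and
$|U'|\geqslant ce^{-2r}$. The decay of $Q_1$ therefore gives $P^{(l)}(s)\to0$ as $s\downarrow0$, for every
$l$. Thus $P\in C^\infty(\R)$ and $P(0)=0$.

\step{3. The wave.}
On $\R\times\R^d\times\C^{n_0}\cong\R^m$, with $m=1+d+2n_0$, set
\[
 A=\diag(1,I_d,A_1),\qquad
 f(s,y,w)=\big(f_0(s),\ f_0'(s)y-Sy,\ (B_1+P(s))w\big),\qquad v_\star=(U,\nabla U,0).
\]
By step 1, $v_\star$ solves \eqref{eq:wave}, and
$\langle Sx,\nabla v_\star\rangle=(0,S\nabla U,0)\not\equiv0$. We have $B=\diag(-1,-I_d-S,B_1)$, and a)
follows. Since $A$ and $B$ commute and $G$ is countable, $\Sigma$ is a countable union of half-lines.

On radial functions of the form $(0,0,w)$ the drift term vanishes, and $\L$ acts as the real form of
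$A_1\triangle+B_1+Q_1(|x|)$. The complexification of this real form is the direct sum of the complex
operator and its conjugate. By Theorem \ref{thm:radial}, every $\lambda\in\Omega$ is therefore an
eigenvalue of $\L$, with an eigenfunction in $L^1\cap L^\infty$. None of these eigenvalues is isolated,
so $\Omega\subseteq\ess(\L)$.
\end{proof}

\begin{remark}
We have made no attempt to keep $m$ small, and the nonlinearity above is not analytic. We do not know
whether filled components can occur for polynomial $f$ or for $m=2$.
\end{remark}

\section{Spinning solitons in the cubic-quintic complex Ginzburg-Landau equation}\label{sec:7}

The equation
\begin{equation}\label{eq:qcgl}
 u_t=\alpha\triangle u+u\big(\delta+\beta|u|^2+\gamma|u|^4\big),\qquad\Re\alpha>0,\quad d\in\{2,3\},
\end{equation}
has the form considered in Theorem \ref{thm:D}. Its spinning solitons are sought in the form
$V(r)e^{in\varphi}$ or $V(r,x_3)e^{in\varphi}$, in polar or cylindrical coordinates about the axis of
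rotation, see \cite{CMM01}. Every such profile satisfies \eqref{eq:spin}. The existence of the soliton is
a hypothesis here, as it is in \cite{BO16}.

\begin{proof}[Proof (of Theorem \ref{thm:D})]
By Theorems \ref{thm:A} and \ref{thm:B} we may assume $G=\omega\Z$ and $p=2$. It suffices to show that
$\L$ has only countably many eigenvalues outside $\Sigma$. Setting $t=2\pi/\omega$ in \eqref{eq:spin}
gives $\vartheta\in G$.

\step{1. The symmetry.}
We complexify by treating a perturbation and its conjugate as independent unknowns. With $\delta=g(0)$,
this gives $A=\diag(\alpha,\bar\alpha)$, $B=\diag(\delta,\bar\delta)$ and
\[
 Q=\begin{pmatrix}k_1&k_2v_\star^2\\ \bar k_2\bar v_\star^2&\bar k_1\end{pmatrix},
\]
where $k_1$ and $k_2$ are functions of $|v_\star|^2$. Let $\Theta=\diag(i\vartheta,-i\vartheta)$. By
\eqref{eq:spin}, $Q(e^{tS}x)=e^{t\Theta}Q(x)e^{-t\Theta}$. Hence $\L$ commutes with the unitary group
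$v\mapsto e^{-t\Theta}v(e^{tS}\,\cdot)$, which has period $2\pi/\omega$.

Let $\lambda\notin\Sigma$ be an eigenvalue. The group acts on the finite-dimensional kernel of
$\lambda I-\L$. So this kernel contains some $v\neq0$ with
$\langle Sx,\nabla v\rangle=\Theta v+i\tau v$ for some $\tau\in G$. Then $v\in H^2$ and
\[
 \mathcal Mv=(\lambda-i\tau)v,\qquad\mathcal M:=A\triangle+B+\Theta+Q .
\]

\step{2. The operator without drift.}
The operator $A\triangle+B+\Theta$ is normal in $L^2$. Its spectrum $\Lambda$ consists of the half-line
$\delta+i\vartheta-\alpha[0,\infty)$ and its complex conjugate, and $\Lambda+iG=\Sigma$. Either
$\C\setminus\Lambda$ is connected, or the two half-lines meet in a single point and each of the two
components contains a sector. In both cases every component contains points whose distance from $\Lambda$
exceeds $\|Q\|_{L^\infty}$. Such points belong to the resolvent set of $\mathcal M$. Since $Q$ is
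relatively compact, the analytic Fredholm theorem shows that $\mathcal M$ has only countably many
eigenvalues outside $\Lambda$. Finally, $\lambda-i\tau\notin\Lambda$ and $G$ is countable. So only
countably many $\lambda$ are possible.
\end{proof}

For a spinning soliton of \eqref{eq:qcgl} we conclude that, in every $L^p$ with
$1\leqslant p\leqslant\infty$,
\[
 \ess(\L)=\disp(\L)=\big\{\delta-\alpha\eta^2+in\sigma_1,\ \ \bar\delta-\bar\alpha\eta^2+in\sigma_1:\
 \eta\in\R,\ n\in\Z\big\}.
\]
In all triangles and rhombi of the complement the index is $0$ and the spectrum is discrete. This confirms
what the computations in \cite[Sec.~6]{BO16} suggest. The parameters used there are
$\alpha=\frac12(1+i)$, $\delta=-\frac12$ and $\sigma_1\approx0.6888$. For the eigenvalues $0$ and
$\pm i\sigma_1$, Theorem \ref{thm:A}c) gives every decay rate below
\[
 \mu_*(0)=\min_{n\in\Z}\Re\sqrt{(\tfrac12+in\sigma_1)/\alpha}\approx0.712,
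\]
both for the eigenfunctions and for their adjoints. The bound obtained in \cite{BO16} for the
eigenfunctions is $\sqrt2/3\approx0.471$.

\end{document}
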